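\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\wedge}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Ok}{{\mathcal O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{preex}{Example}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\numberwithin{equation}{section}

\title[Duality for residue currents]
{A short proof of the duality theorem for residue currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
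Andersson and Wulcan proved that membership in a coherent subsheaf of a
locally free sheaf is detected by the residue current of a Hermitian
resolution. We give a short proof of their theorem in full generality,
including the construction of the current. Once the current is defined,
the main step uses only Leibniz' rule, the implicit function theorem and
a long exact homology sequence. We need neither pseudomeromorphic currents
nor the Buchsbaum-Eisenbud criterion.
\end{abstract}

\maketitle

\section{Introduction}

If the holomorphic functions $h_1,\ldots,h_m$ form a complete intersection,
then the ideal that they generate is the annihilator of the current
$\dbar(1/h_1)\w\ldots\w\dbar(1/h_m)$ of Coleff and Herrera, \cite{CH}.
This is the duality theorem of Dickenstein-Sessa, \cite{DS}, and Passare,
\cite{P}. In \cite{AW1}, Andersson and Wulcan extended it to arbitrary
ideals and modules as follows.

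Let $X$ be a connected complex manifold of dimension $n$, let
\begin{equation}\label{bundles}
0\to E_N\stackrel{f_N}{\longrightarrow}\cdots
\stackrel{f_2}{\longrightarrow}E_1\stackrel{f_1}{\longrightarrow}E_0
\end{equation}
be a holomorphic complex of Hermitian vector bundles on $X$, and let
\begin{equation}\label{sheaves}
0\to\Ok(E_N)\to\cdots\to\Ok(E_1)\to\Ok(E_0)
\end{equation}
be the induced complex of sheaves. Put $\J=f_1\Ok(E_1)$. From the minimal
inverses of the $f_k$ one builds a residue current
$R=\sum_{k>\ell\ge0}R^\ell_k$, where $R^\ell_k$ has bidegree $(0,k-\ell)$
and values in $\Hom(E_\ell,E_k)$; see Section~\ref{pv}. Our aim is to give
a simpler proof of \cite[Theorem~1.1]{AW1}:

\begin{thm}[Andersson-Wulcan]\label{main}
Assume that \eqref{sheaves} is exact, and let $Z$ be the set of points at
which $\Ok(E_0)/\J$ fails to be locally free. Then $\supp R\subset Z$.
A germ $\phi\in\Ok(E_0)$ belongs to $\J$ if and only if
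$\phi(x)\in\Im f_1(x)$ for generic $x$ and $R\phi=0$.
\end{thm}

The difficulty is to show that $\J$ annihilates $R$, and this comes down
to the vanishing of $R^\ell_k$ for $\ell\ge1$ (Theorem~\ref{vanish}).
We know of two proofs. Both rely on the Buchsbaum-Eisenbud criterion,
\cite{BE}, by which $f_k$ drops rank only in codimension at least $k$.
The one in \cite{AW1} pulls the residue integrals back to a resolution of
singularities and tracks the antiholomorphic factors in the integrands.
The shorter one, which is now the usual one, see, e.g.,
\cite[Section~4]{J}, is an induction based on the dimension principle for
pseudomeromorphic currents. Its analytic work is done in
\cite[Section~2]{AW2}. There one introduces the direct images of products
of principal values and residues of monomials, and uses further
resolutions to define their restrictions to subvarieties. It follows that
such a current is killed by $d\bar h$ if $h$ is holomorphic and vanishes
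on its support, and from this one gets the dimension principle.

\smallskip

Our point is that no residue has to be analysed on a resolution, and that
no such class of currents is needed. The residue of a form $a$ is the
difference $\dbar[a]-[\dbar a]$, where the brackets denote principal
values. The integration by parts that defines these principal values also
shows that they have no mass on hypersurfaces. The statement about
$d\bar h$ then follows from Leibniz' rule and the trivial identity
$\dbar|h|^{2\mu}\w d\bar h=0$ (Lemma~\ref{key}).

We can also dispense with the dimension theory of rings and of analytic
sets. Consider the first $k$ for which $R^\ell_k\neq0$, and enclose an
open piece of the support in a submanifold of the largest possible
codimension $c$. Lemma~\ref{key} gives $c\le k-\ell$, whereas restricting
\eqref{sheaves} to the submanifold gives $c\ge k$. Hence $\ell=0$.

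\smallskip

The definition of $R$, the induction on $k$, and the way in which
Theorem~\ref{main} is deduced from Theorem~\ref{vanish} come from
\cite{AW1}. Analytic continuation after a resolution is a standard method,
cf.\ \cite{PTY} and, for several parameters, \cite{S}. The operator $\Res$
below appears in \cite{AW3}. Lemma~\ref{cont}~(ii) is known as the standard
extension property; in \cite[Section~4.1]{AW3} it is derived from the
dimension principle, whereas for us it is the starting point.
Lemma~\ref{key} is a special case of \cite[Proposition~2.3]{AW2}, with a
different proof, and we use it as in the support theorems for normal
currents, \cite[Section~III.2]{Dem}. Lemma~\ref{restrict} is a version of
the codimension estimate in \cite{BE}, obtained from the familiar argument
for Hilbert's syzygy theorem.

Like the earlier proofs, ours needs Hironaka's theorem, but only once, in
the lemma that constructs the principal values. For a cohomological
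variant of the duality for pure-dimensional ideals, which does not involve
$R$, Lundqvist, \cite{L}, avoids it altogether.

\smallskip

Apart from basic facts about holomorphic functions and vector bundles we
use the following three classical results.

\smallskip\noindent
(A) Given finitely many tuples of holomorphic functions, none identically
zero, there is locally on $X$ a proper modification
$\pi\colon\tilde X\to X$, with $\tilde X$ smooth, such that in suitable
coordinates centered at any point of $\tilde X$ the pullback of each tuple
is a monomial times a nowhere vanishing tuple. This is Hironaka's
principalization theorem, \cite{Hi}, \cite{BM}, applied to the product of
the ideals that the tuples generate.

\smallskip\noindent
(B) If $T$ is a current of order at most $m$, and $g$ is a $C^m$-function
whose derivatives of order at most $m$ vanish on $\supp T$, then $gT=0$;
see \cite[Theorem~2.3.3]{Hor}.

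\smallskip\noindent
(C) A $\dbar$-closed $(0,q)$-current is locally $\dbar$-exact if $q\ge1$,
and it is a holomorphic function if $q=0$; see \cite[Section~I.3]{Dem}.

\section{Principal values and their residues}\label{pv}

From now on \eqref{sheaves} is exact, and $E_k=0$ for $k>N$. Let $\rho_k$
be the maximal rank of $f_k$ and put $\Delta_k=\Lambda^{\rho_k}f_k$. In
local frames, $\Delta_k$ is the tuple of minors of $f_k$ of size $\rho_k$.
Where $\Delta_1\ne0$ the cokernel of $f_1$ is a vector bundle, so
$Z\subset\{\Delta_1=0\}$. At a point $x\notin Z$, \eqref{sheaves} resolves
a free module and therefore splits. Thus \eqref{bundles} is pointwise exact
at $x$, and $\rank f_k(x)$ is the alternating sum of the ranks of
$E_k,\ldots,E_N$. Since such points are dense,
\begin{equation}\label{rho}
\rho_k=\sum_{j\ge k}(-1)^{j-k}\rank E_j,\qquad
\{\Delta_k=0\}\subset Z=\{\Delta_1=0\}.
\end{equation}

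Where $\Delta_k\neq0$, let $\sigma_k\colon E_{k-1}\to E_k$ be the minimal
inverse of $f_k$. It inverts $f_k\colon(\Ker f_k)^\perp\to\Im f_k$ and
vanishes on $(\Im f_k)^\perp$. We have the following version of Cramer's
rule: for every $B\in\Hom(E_k,E_{k-1})$,
\begin{equation}\label{cramer}
\tr(\sigma_kB)=\frac{1}{|\Delta_k|^2}
\Big\langle\frac{d}{dt}\Big|_{t=0}\Lambda^{\rho_k}(f_k+tB),\,
\Delta_k\Big\rangle.
\end{equation}
To see this at a given point, take orthonormal bases in which $f_k$ is
diagonal with nonzero entries $d_1,\ldots,d_{\rho_k}$. Then both sides are
equal to $\sum_{i\le\rho_k}B_{ii}/d_i$. In particular, $\sigma_k$ is smooth
wherever $\Delta_k\ne0$, also at points of $Z$.

In $X\setminus Z$ the pointwise exactness gives
\begin{equation}\label{homotopy}
f_{k+1}\sigma_{k+1}+\sigma_kf_k=I_{E_k},\qquad k\ge1.
\end{equation}
There we define $(0,k-\ell-1)$-forms $u^\ell_k$, for $k>\ell\ge0$, by
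\begin{equation}\label{udef}
u^\ell_{\ell+1}=\sigma_{\ell+1},\qquad
u^\ell_{k+1}=\sigma_{k+1}\dbar u^\ell_k,
\end{equation}
so that
$u^\ell_k=\sigma_k\,\dbar\sigma_{k-1}\w\ldots\w\dbar\sigma_{\ell+1}$.
By \eqref{homotopy},
\begin{equation}\label{step}
f_{k+1}u^\ell_{k+1}=\dbar u^\ell_k-\sigma_kf_k\dbar u^\ell_k.
\end{equation}
Locally, let $F\not\equiv0$ be a holomorphic function, or a tuple of such
functions, that vanishes on $Z$. The current in Theorem~\ref{main} is
given by
\begin{equation}\label{Rdef}
R^\ell_k=\dbar|F|^{2\lambda}\w u^\ell_k\big|_{\lambda=0}.
\end{equation}
Here and below, $|_{\lambda=0}$ denotes the value at $0$ of a
current-valued analytic continuation from $\Re\lambda\gg0$ to a half-plane
$\Re\lambda>-\epsilon$. We multiply matrices of forms in the ordinary way.
The superbundle conventions in \cite{AW1} change each $R^\ell_k$ at most by
a sign, which does not affect the theorem.

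\smallskip

We now show that \eqref{Rdef} makes sense. All statements are local, so we
assume that the bundles are trivial and shrink $X$ when needed. Let $\A$
be the algebra of forms on $X\setminus Z$ generated by the smooth forms on
$X$ and the entries of all $\sigma_k$ and $\dbar\sigma_k$. It is closed
under $\dbar$ and contains the entries of all $u^\ell_k$.

\begin{lma}\label{cont}
Let $a\in\A$.

\noindent (i) The principal value $[a]=|F|^{2\lambda}a|_{\lambda=0}$
exists, has finite order, and is independent of $F$.

\noindent (ii) For every holomorphic tuple $h\not\equiv0$ we have
$|h|^{2\mu}[a]\big|_{\mu=0}=[a]$.
\end{lma}

\begin{proof}
For a test form $\xi$, $\Re\lambda\gg0$, and $\Re\mu\ge0$, consider
$$
I_\xi(\lambda,\mu)=\int|F|^{2\lambda}|h|^{2\mu}\,a\w\xi.
$$
Apply (A) to $F$, $h$, and all the $\Delta_k$. In local coordinates $s$ on
$\tilde X$ we then have $\pi^*F=s^\alpha F'$ and $\pi^*h=s^\beta h'$, where
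$F'$ and $h'$ have no zeros. In the pullback of \eqref{cramer} the
conjugate of the monomial factor of $\pi^*\Delta_k$ cancels, so
$\pi^*\sigma_k$ is a smooth matrix divided by this monomial. Hence $\pi^*a$
is a smooth form divided by a holomorphic monomial $s^\gamma$. In view of
\eqref{rho} we may assume that each variable in $s^\gamma$ occurs in
$s^\alpha$.

Put $\nu=\lambda\alpha+\mu\beta$ and $|s|^{2\nu}=\prod_j|s_j|^{2\nu_j}$.
Since $\pi$ is proper, a partition of unity turns $I_\xi$ into a finite
sum of integrals
\begin{equation}\label{parts}
\int\frac{|s|^{2\nu}}{s^\gamma}\,\theta\,dV=
\frac{(-1)^{|\gamma|}}{\prod_j\prod_{i=1}^{\gamma_j}(\nu_j+i)}
\int|s|^{2\nu}\,\frac{\bar s^\gamma}{s^\gamma}\,
\partial_{\bar s}^\gamma\theta\,dV.
\end{equation}
Here $\theta\,dV$ is the product of $|F'|^{2\lambda}|h'|^{2\mu}\pi^*\xi$
and a fixed smooth form with compact support, and the equality is an
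integration by parts. The right hand side is holomorphic in
$(\lambda,\mu)$ as long as all $\Re\nu_j>-1$. Thus $I_\xi$ continues to
$\Re\lambda,\Re\mu>-\epsilon$. If $m$ is the largest $|\gamma|$ that
occurs, then this holds for all $\xi$ of class $C^m$, and the continuation
is locally uniformly bounded by a constant times the $C^m$-norm of $\xi$.
Hence $[a].\xi=I_\xi(0,0)$ defines a current of order at most $m$.

If $h$ vanishes on $Z$ as well, then \eqref{parts} is also valid for
$\lambda=0$ and $\Re\mu\gg0$. So $h$ and $F$ give the same principal value
$I_\xi(0,0)$, and (i) is proved.

For any $h$ and $\Re\mu\gg0$, the form $\eta=|h|^{2\mu}\xi$ is of class
$C^m$. The equality $I_\eta(\lambda,0)=I_\xi(\lambda,\mu)$ holds for
$\Re\lambda\gg0$ and hence for $\lambda=0$. This means that
$(|h|^{2\mu}[a]).\xi=I_\xi(0,\mu)$, which proves (ii).
\end{proof}

For $\Re\lambda\gg0$ the pullback of $|F|^{2\lambda}a$ to $\tilde X$ is of
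class $C^1$. By Stokes' theorem on $\tilde X$ we therefore have
$\dbar(|F|^{2\lambda}a)=\dbar|F|^{2\lambda}\w a+|F|^{2\lambda}\dbar a$
as currents on $X$. Thus the residue
\begin{equation}\label{resdef}
\Res a:=\dbar|F|^{2\lambda}\w a\big|_{\lambda=0}=\dbar[a]-[\dbar a]
\end{equation}
exists and is independent of $F$. In particular, $R^\ell_k=\Res u^\ell_k$
is well defined. The operations $[\,\cdot\,]$ and $\Res$ commute with
restriction to open sets. If $g$ is a smooth form, then clearly
$[g\w a]=g\w[a]$, and from \eqref{resdef} we get
\begin{equation}\label{rules}
\Res(g\w a)=(-1)^{\deg g}g\w\Res a,\qquad \Res\dbar a=-\dbar\Res a.
\end{equation}
On an open set where $a$ extends smoothly, dominated convergence gives
$[a]=a$ and $[\dbar a]=\dbar a$, so $\Res a=0$ there.

\begin{lma}\label{key}
If $a\in\A$ and the holomorphic function $h$ vanishes on the support of
$\Res a$, then $d\bar h\w\Res a=0$.
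\end{lma}

\begin{proof}
We may assume that $h\not\equiv0$. Let $b=d\bar h\w a$, so that
$\Res b=-d\bar h\w\Res a$, and let $\Re\mu\gg0$. By (B),
$|h|^{2\mu}\Res b=0$. Moreover $\dbar|h|^{2\mu}\w[b]=0$, since both factors
are multiples of $d\bar h$. By \eqref{resdef} and Leibniz' rule,
$$
0=|h|^{2\mu}\Res b=\dbar\big(|h|^{2\mu}[b]\big)-|h|^{2\mu}[\dbar b].
$$
According to Lemma~\ref{cont}~(ii), the value of the right hand side at
$\mu=0$ is $\dbar[b]-[\dbar b]=\Res b$.
\end{proof}

\section{Residue currents of exact complexes}\label{exact}

The main step is the following part of \cite[Theorem~3.1]{AW1}.

\begin{thm}\label{vanish}
If \eqref{sheaves} is exact, then $R^\ell_k=0$ for all $k>\ell\ge1$.
\end{thm}

We first record how much of the exactness survives on a submanifold.

\begin{lma}\label{restrict}
Let $W=\{z_1=\cdots=z_c=0\}$ in a coordinate polydisc in $X$, where
$0\le c\le n$. If $k>c$, then $\Delta_k$ does not vanish identically
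on $W$.
\end{lma}

\begin{proof}
Let $K^j$ be the complex \eqref{sheaves} modulo $(z_1,\ldots,z_j)$. The
short exact sequence
$$
0\to K^{j-1}\stackrel{z_j}{\longrightarrow}K^{j-1}\to K^j\to0
$$
gives exact sequences $H_i(K^{j-1})\to H_i(K^j)\to H_{i-1}(K^{j-1})$ of
homology sheaves. By induction, $H_i(K^j)=0$ for $i>j$. Thus $K^c$, the
complex of holomorphic sections of $E_\bullet|_W$, is exact in degrees
larger than $c$. Take a point $x\in W$ at which every $f_i|_W$ has its
largest rank. Near $x$ the kernels and images of these maps are vector
bundles on $W$, so \eqref{bundles} is pointwise exact at $x$ in degrees
larger than $c$. Therefore $\rank f_k(x)$ is the alternating sum in
\eqref{rho}, that is, $\Delta_k(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish}]
Fix $\ell$ and suppose that some $R^\ell_k$ is nonzero. Take the least
such $k$ and let $S=\supp R^\ell_k$. On the open set where $\Delta_k\ne0$,
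$\sigma_k$ is smooth, so there
$R^\ell_k=-\sigma_k\dbar R^\ell_{k-1}=0$ by \eqref{udef} and \eqref{rules};
if $k=\ell+1$ we have instead $R^\ell_k=\Res\sigma_k=0$. Hence $\Delta_k$
vanishes on $S$.

Let $c\ge0$ be the largest number for which there is a coordinate polydisc
$V$, centered at some point of $S$, such that
$$
S\cap V\subset W=\{z_1=\cdots=z_c=0\}.
$$
By Lemma~\ref{key}, $d\bar z_j\w R^\ell_k=0$ in $V$ for $j\le c$. Each term
of $R^\ell_k$ therefore contains the factor $d\bar z_1\w\ldots\w d\bar z_c$.
Since $R^\ell_k$ is a nonzero $(0,k-\ell)$-current in $V$, we get
$c\le k-\ell$.

Now let $g(z_{c+1},\ldots,z_n)$ be a holomorphic function on $W$ that
vanishes on $S\cap V$. If $dg\neq0$ at some point of $S\cap V$, then
$z_1,\ldots,z_c,g$ are part of a coordinate system centered there, which
contradicts the choice of $c$. So the first order derivatives of $g$ vanish
on $S\cap V$ too. By iteration all derivatives do, and thus $g\equiv0$.
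Applying this to the components of $\Delta_k|_W$ we see that $\Delta_k$
vanishes identically on $W$. Lemma~\ref{restrict} now gives $k\le c$.

Altogether $k\le c\le k-\ell$, and so $\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The forms $u^\ell_k$ are smooth outside $Z$, so $\supp R\subset Z$. Let
$\phi$ be a local holomorphic section of $E_0$ and put $v_k=u^0_k\phi$.
The components of $R\phi$ are the currents $\Res v_k$.

First assume that $\phi=f_1\psi$ with $\psi$ holomorphic. Then $\phi$ is
pointwise in the image of $f_1$. For $k\ge2$ put $w_k=u^1_k\psi$; by
Theorem~\ref{vanish}, $\Res w_k=0$. We claim that
\begin{equation}\label{vw}
v_1=\psi-f_2w_2,\qquad
v_k=(-1)^k(f_{k+1}w_{k+1}-\dbar w_k),\quad k\ge2,
\end{equation}
outside $Z$. The first equality follows from \eqref{homotopy}. The formula
for $v_{k-1}$ gives
$v_k=\sigma_k\dbar v_{k-1}=(-1)^{k-1}\sigma_kf_k\dbar w_k$, and by
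\eqref{step} this is the formula for $v_k$. From \eqref{vw} and
\eqref{rules} we conclude that $\Res v_k=0$ for all $k$, that is, $R\phi=0$.

Conversely, assume that $\phi$ is generically in the image of $f_1$ and
that $R\phi=0$. By continuity, $f_1v_1=\phi$ everywhere outside $Z$.
If $f_kv_k$ is $\dbar$-closed there, then \eqref{step} gives
$f_{k+1}v_{k+1}=\dbar v_k$, which is again $\dbar$-closed. So this equality
holds for all $k\ge1$. Taking principal values and using that
$\Res v_k=0$, we obtain
$$
f_1[v_1]=\phi,\qquad f_{k+1}[v_{k+1}]=\dbar[v_k],\quad k\ge1.
$$
Starting with $t_{N+1}=0$, we now choose currents $t_N,\ldots,t_2$ such
that each $(0,k-1)$-current $[v_k]-f_{k+1}t_{k+1}$ is $\dbar$-closed. This
holds for $k=N$. If it holds for some $k\ge2$, then by (C) we can solve
$\dbar t_k=[v_k]-f_{k+1}t_{k+1}$ locally, and
$$
\dbar\big([v_{k-1}]-f_kt_k\big)=f_k\big([v_k]-\dbar t_k\big)
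=f_kf_{k+1}t_{k+1}=0.
$$
In the end $\psi=[v_1]-f_2t_2$ is holomorphic by (C), and $f_1\psi=\phi$.
Thus $\phi\in\J$.
\end{proof}

The following example shows that the inclusion $\supp R\subset Z$ may be
strict, and that the condition on the generic values of $\phi$ cannot be
omitted.

\begin{ex}
In $\C^2$, consider the exact complex $0\to\Ok\to\Ok^{\oplus2}$ given by
$f_1=[z_1\ \ z_2]^T$. Here $Z=\{0\}$, and $R=R^0_1$ has bidegree $(0,1)$.
By Lemma~\ref{key} it is killed by both $d\bar z_1$ and $d\bar z_2$.
Hence $R=0$ for every choice of metrics, although $\J\neq\Ok^{\oplus2}$.
\end{ex}

\end{document}
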